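\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\uX}{\underline{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof of Joyce's criterion\\ for affine $C^\infty$-schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A manifold can be rebuilt from its ring of smooth functions. Joyce extended this to every Hausdorff, Lindel\"of, local $C^\infty$-ringed space with smoothly generated topology: such a space is the spectrum of its $C^\infty$-ring of global sections.

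We give a short proof of this theorem directly from the definitions. One bump function identifies the stalks, and one series $\sum_m(b_1\cdots b_m)^2$ identifies the points. The proof needs no partitions of unity, no structure theory of localizations, and no adjunction between the spectrum and global sections.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{s1}

Suppose $X$ is a manifold. Each point $x\in X$ gives an $\R$-algebra morphism $C^\infty(X)\to\R$, $c\mapsto c(x)$, and it is a classical exercise that there are no others. Also, each germ of a smooth function extends to all of $X$. Thus the single ring $C^\infty(X)$ knows both the points of $X$ and its sheaf of smooth functions. In the language of the {\it $C^\infty$-schemes\/} of Dubuc \cite{Dubu}, we have $X\cong\Spec C^\infty(X)$.

Joyce \cite[Th.~4.41]{Joyc} showed that the same holds for every Hausdorff, Lindel\"of, local $C^\infty$-ringed space whose topology is generated by its global sections. Such a space may be singular, infinite-dimensional, or non-reduced. The memoir \cite{Joyc} develops a whole theory and does not single out one theorem. We take this criterion as its main theorem, since it is the result which says what spaces are affine, and the results on finite quotients and coarse moduli $C^\infty$-schemes in \cite[\S4.9, \S7.2]{Joyc} rest on it. We prove it with the same hypotheses and conclusion, and do not discuss $C^\infty$-stacks.

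The only earlier proof we know is Joyce's; Steffens \cite[\S2.3]{Stef}, for instance, quotes the result without proof. It has four prerequisites: a description of the localizations of an arbitrary $C^\infty$-ring \cite[Prop.~2.14]{Joyc}, the computation of the stalks of a spectrum \cite[Lem.~4.18]{Joyc}, the adjunction between $\Spec$ and global sections \cite[Th.~4.20]{Joyc}, and an existence theorem for partitions of unity \cite[Th.~4.40]{Joyc}. Two observations let us do without all four.
\begin{itemize}
\item[(a)] If a morphism $y$ from the global sections to $\R$ is not evaluation at $x$, then some global section $b$ with $y(b)=1$ is zero on a whole neighbourhood of $x$. If we arrange this {\it before\/} using the Lindel\"of property, the running products of the resulting sequence $b_1,b_2,\ldots$ are automatically locally finite, and $y$ is $1$ on each of them. A contradiction follows at once.
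\item[(b)] The stalks of the given space already have the universal property of the localizations from which $\Spec$ is built. So the two structure sheaves can be identified directly, without constructing a morphism of ringed spaces and then testing it on stalks.
\end{itemize}

For algebras of {\it functions}, the question of when all morphisms to $\R$ are evaluations has long been studied under the name `smooth realcompactness'; see Kriegl, Michor and Schachermayer \cite{KMS} and Adam, Bistr\"om and Kriegl \cite{ABK}. The end of our argument for (a), which applies $y$ to the nonnegative tail of a series, is the device used by Kriegl and Michor \cite[Cors.~2,~3]{KrMi}. Unbounded locally finite series are used to exclude non-evaluations both by Joyce, who builds his from a partition of unity, and by Cukrowski, Pasternak-Winiarski and Sasin \cite{CPS}, who build theirs from cut-offs at shrinking scales on $\R^{\mathbb N}\setminus\{0\}$. Running products are familiar from the construction of partitions of unity in Rudin \cite[Th.~6.20]{Rudi}.

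Section \ref{s2} recalls the definitions, and \S\ref{s3} contains the whole proof. Section \ref{s4}, which the proof does not use, recovers two further results of \cite{Joyc} from the same tools. The theorems are Joyce's, and the bump function arguments are standard and occur in substance in his proof. What we believe to be new is the shortening obtained from (a) and (b).

\section{$C^\infty$-rings and their spectra}
\label{s2}

We follow the conventions of \cite[\S2, \S4]{Joyc}. See also Moerdijk and Reyes \cite[Ch.~I]{MoRe}.

\subsection{$C^\infty$-rings}

\begin{dfn}
A {\it $C^\infty$-ring\/} is a set $\fC$ with an operation $\Phi_f:\fC^n\to\fC$ for each smooth $f:\R^n\to\R$, $n\geqslant 0$, such that coordinate projections act as projections, and composites of smooth functions act as the composites of their operations. {\it Morphisms\/} are maps preserving all the $\Phi_f$. The polynomial operations make $\fC$ a commutative $\R$-algebra.

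An {\it $\R$-point\/} of $\fC$ is a morphism $y:\fC\to\R$, where $\Phi_f=f$ on $\R$. Any $\R$-algebra morphism $y:\fC\to\R$ is an $\R$-point. Indeed, given $f$ and $c_1,\ldots,c_n$, put $\lambda_i=y(c_i)$, and use Hadamard's Lemma to write $f(t)=f(\lambda)+\sum_i(t_i-\lambda_i)g_i(t)$ with $g_i$ smooth. Substituting the $c_i$ and applying $y$ gives $y(\Phi_f(c_1,\ldots,c_n))=f(\lambda)$.

We call $\fC$ {\it local\/} if it is a local $\R$-algebra with residue field $\R$.
\end{dfn}

\subsection{Local $C^\infty$-ringed spaces}

\begin{dfn}
A {\it local $C^\infty$-ringed space\/} $\uX=(X,\cO_X)$ is a topological space with a sheaf of $C^\infty$-rings whose stalks $\cO_{X,x}$ are local. An isomorphism of these is a homeomorphism together with an isomorphism of the sheaves.

For $s\in\cO_X(U)$ and $x\in U$, write $s_x\in\cO_{X,x}$ for the {\it germ\/} of $s$, and $s(x)\in\R$ for its {\it value}, the residue of $s_x$. Then $\ev_x:c\mapsto c(x)$ is an $\R$-point of $\cO_X(X)$. The topology on $X$ is {\it smoothly generated\/} if the sets
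\[
U_c=\{x\in X:c(x)\ne0\},\qquad c\in\cO_X(X),
\]
form a basis for it. We call $X$ {\it Lindel\"of\/} if each open cover has a countable subcover.
\end{dfn}

A section need not be determined by its values, as $\cO_X$ may have nilpotents. Phrases such as `$s=0$ near $x$' will always mean equality of {\it sections\/} on a neighbourhood of $x$. We use two immediate consequences of the definition.
\begin{itemize}
\item[(i)] If $s(x)\ne0$ then $s_x$ is invertible, so $s$ is invertible near $x$. If all values of $s$ are nonzero then $s$ is invertible, since local inverses are unique and so glue.
\item[(ii)] Call a family of global sections {\it locally finite\/} if each point has a neighbourhood on which all but finitely many are zero. Such a family has a sum in $\cO_X(X)$, obtained by gluing the finite local sums.
\end{itemize}

\subsection{The spectrum}

\begin{dfn}
\label{spec}
Let $\fC$ be a $C^\infty$-ring. Write $Y$ for its set of $\R$-points, with the topology having basis $V_c=\{y\in Y:y(c)\ne0\}$ for $c\in\fC$. For $y\in Y$, the {\it localization\/} $\pi_y:\fC\to\fC_y$ is the universal morphism of $C^\infty$-rings making every $c$ with $y(c)\ne0$ invertible. It is unique up to unique isomorphism.

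For $V\subseteq Y$ open, let $\cO_Y(V)$ be the set of functions on $V$ which assign an element of $\fC_y$ to each $y$, and are locally of the form $y\mapsto\pi_y(c)$ with $c\in\fC$. The operations $\Phi_f$ act pointwise. The {\it spectrum\/} of $\fC$ is $\Spec\fC=(Y,\cO_Y)$. An {\it affine $C^\infty$-scheme\/} is a local $C^\infty$-ringed space isomorphic to some $\Spec\fC$.
\end{dfn}

\section{Recognizing affine $C^\infty$-schemes}
\label{s3}

Throughout this section $\uX=(X,\cO_X)$ is a local $C^\infty$-ringed space with smoothly generated topology, and $\fC=\cO_X(X)$.

\subsection{Bump functions and stalks}

\begin{lem}
\label{bump}
If\/ $U\subseteq X$ is open and $x\in U$, there exists $b\in\fC$ with $b=1$ near $x$ and $b=0$ near each point of\/ $X\setminus U$.
\end{lem}

\begin{proof}
First let $c\in\fC$ and $z\in X$, and suppose the smooth function $f:\R\to\R$ is zero near $c(z)$. Then $\Phi_f(c)=0$ near $z$. For we may choose a smooth $h$ with $h(c(z))=1$ and $fh=0$, and then $\Phi_f(c)\Phi_h(c)=0$, with $\Phi_h(c)$ invertible near $z$ by (i).

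Now take $c$ with $x\in U_c\subseteq U$, scaled so that $c(x)=1$. Put $b=\Phi_\chi(c)$, where $\chi:\R\to[0,1]$ is smooth, $0$ near $0$, and $1$ near $1$. Apply the first paragraph to $f=1-\chi$ at $x$, and to $f=\chi$ at each $z\notin U$.
\end{proof}

\begin{prop}
\label{stalks}
For each $x\in X$, the germ map $\fC\to\cO_{X,x}$ is surjective, and is the localization of\/ $\fC$ at the $\R$-point $\ev_x$.
\end{prop}

\begin{proof}
Let $x\in U$ and $s\in\cO_X(U)$, and take $b$ from Lemma \ref{bump}. Then $bs$ extends by zero to a global section with germ $s_x$. This proves surjectivity.

The germ map inverts each $c$ with $c(x)\ne0$, by (i). Let $\phi:\fC\to\fD$ be any morphism which does the same. If $c_x=0$ then $c|_U=0$ for some open $U\ni x$. For the corresponding $b$ we have $bc=0$ and $\phi(b)$ invertible, so $\phi(c)=0$. Thus $\phi$ kills the kernel of the surjective morphism $\fC\to\cO_{X,x}$, and so factors uniquely through it, by a morphism of $C^\infty$-rings.
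\end{proof}

\subsection{Points}

Here is the key step, and the only use of the Lindel\"of property.

\begin{prop}
\label{points}
If\/ $X$ is Lindel\"of, each $\R$-point $y$ of\/ $\fC$ is $\ev_x$ for some $x\in X$.
\end{prop}

\begin{proof}
Suppose not, and let $x\in X$. As $y\ne\ev_x$, after subtracting a constant we find $a\in\fC$ with $y(a)=0$ and $a(x)\ne0$. By Proposition \ref{stalks} the germ $a_x^{-1}$ extends to some $a'\in\fC$. Then $b=1-aa'$ has $y(b)=1$, and $b=0$ near $x$.

As $X$ is Lindel\"of, there is therefore a sequence $b_1,b_2,\ldots$ in $\fC$, repetitions allowed, such that $y(b_n)=1$ for all $n$, and each point has a neighbourhood on which some $b_n$ is zero. On this neighbourhood $b_1\cdots b_m=0$ for all $m\geqslant n$. So by (ii) we may define
\[
t_N=\sum_{m>N}(b_1\cdots b_m)^2\in\fC,\qquad N=0,1,2,\ldots,
\]
and all values of $t_N$ are nonnegative. Now $t_0-t_N$ is a sum of $N$ terms, each sent to $1$ by $y$. Hence $y(t_N)=y(t_0)-N$, which is negative for large $N$. For such $N$ the section $t_N-y(t_N)$ has positive values, so is invertible by (i). But $y$ sends it to $0$, a contradiction.
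\end{proof}

\subsection{The criterion}

\begin{thm}[Joyce {\cite[Th.~4.41]{Joyc}}]
\label{main}
A local $C^\infty$-ringed space $\uX$ which is Hausdorff and Lindel\"of, and whose topology is smoothly generated, is an affine $C^\infty$-scheme. More precisely, $x\mapsto\ev_x$ underlies an isomorphism $\uX\cong\Spec\cO_X(X)$.
\end{thm}

\begin{proof}
Write $\Spec\fC=(Y,\cO_Y)$. The map $X\to Y$, $x\mapsto\ev_x$, is surjective by Proposition \ref{points}. It is injective, since if $x\ne x'$ then some $U_c$ contains $x$ but not $x'$. It takes the basis $\{U_c\}$ to the basis $\{V_c\}$, so it is a homeomorphism, and we use it to identify $X$ with $Y$.

By Proposition \ref{stalks}, in Definition \ref{spec} we may take $\fC_x=\cO_{X,x}$ and $\pi_x(c)=c_x$. Then $\cO_Y(U)$ consists of the families of germs over $U$ which locally come from {\it global\/} sections of $\cO_X$. By the sheaf axioms, $\cO_X(U)$ is identified with the families of germs over $U$ which locally come from {\it local\/} sections of $\cO_X$. These are the same families, since by the surjectivity in Proposition \ref{stalks} each local section agrees near each point with a global one. On both sides the restriction maps and the operations $\Phi_f$ are defined pointwise. Hence $\cO_X\cong\cO_Y$ as sheaves of $C^\infty$-rings.
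\end{proof}

\begin{rem}
The operations $\Phi_f$ for non-polynomial $f$ were needed only to construct $b$ in Lemma \ref{bump}. The proof of Proposition \ref{points} works for any sheaf of $\R$-algebras on a Lindel\"of space whose stalks are local with residue field $\R$, and whose germs all extend to global sections.
\end{rem}

\section{Two complements}
\label{s4}

\subsection{Partitions of unity}

Although we did not need partitions of unity, they follow quickly from Lemma \ref{bump} by the product formula in \cite[Th.~6.20]{Rudi}. Write $\supp c=\{x\in X:c_x\ne0\}$.

\begin{prop}[Joyce {\cite[Th.~4.40]{Joyc}}]
Let $\uX$ be a Lindel\"of local $C^\infty$-ringed space with smoothly generated topology, and $\{V_i:i\in I\}$ an open cover of\/ $X$. Then there is a locally finite family $\{\eta_i:i\in I\}$ in $\cO_X(X)$, with nonnegative values, such that $\supp\eta_i\subseteq V_i$ and $\sum_i\eta_i=1$.
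\end{prop}

\begin{proof}
We may suppose $X\ne\emptyset$. By Lemma \ref{bump} and the Lindel\"of property, there are an open cover $W_1,W_2,\ldots$ of $X$, indices $i_n\in I$, and global sections $b_n$ with values in $[0,1]$, such that $b_n|_{W_n}=1$ and $\supp b_n\subseteq V_{i_n}$. Put $\zeta_n=b_n\prod_{m<n}(1-b_m)$. On $W_k$ we have $\zeta_n=0$ for $n>k$, and
\[
\textstyle\sum_{n\leqslant k}\zeta_n=1-\prod_{m\leqslant k}(1-b_m)=1.
\]
So $\eta_i=\sum_{n:\,i_n=i}\zeta_n$ has the required properties.
\end{proof}

\subsection{Necessary and sufficient conditions}

If we replace `Lindel\"of' by the conclusion of Proposition \ref{points}, the conditions of Theorem \ref{main} become necessary as well. The argument for necessity is the opening step of \cite[Prop.~4.34]{Joyc}; compare also \cite[Lem.~5]{CPS}.

\begin{cor}
A local $C^\infty$-ringed space $\uX$ is an affine $C^\infty$-scheme if and only if it is Hausdorff, its topology is smoothly generated, and each $\R$-point of\/ $\cO_X(X)$ is an evaluation. In this case $\uX\cong\Spec\cO_X(X)$.
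\end{cor}

\begin{proof}
The proof of Theorem \ref{main} shows that the three conditions imply $\uX\cong\Spec\cO_X(X)$. Conversely, let $\uX=\Spec\fD$, and let $\Psi:\fD\to\cO_X(X)$ be the morphism sending $d$ to the section $x\mapsto\pi_x(d)$. Each $x:\fD\to\R$ factors through $\fD_x$. The composite $\cO_{X,x}\to\fD_x\to\R$ must be the residue map, so $\Psi(d)(x)=x(d)$. Hence the basic open set $V_d$ equals $U_{\Psi(d)}$, and the topology is smoothly generated. If $x(d)\ne x'(d)$, choose smooth $f,g$ with $fg=0$ and $f(x(d))=g(x'(d))=1$. Then $V_{\Phi_f(d)}$ and $V_{\Phi_g(d)}$ separate $x$ and $x'$, so $X$ is Hausdorff.

Let $y$ be an $\R$-point of $\cO_X(X)$, and put $x=y\circ\Psi\in X$, so that $y=\ev_x$ on $\Psi(\fD)$. Any $c\in\cO_X(X)$ equals some $\Psi(d)$ on an open $U\ni x$. As the sets $U_{\Psi(d')}$ form a basis, the construction in Lemma \ref{bump} for $x,U$ can be carried out inside $\Psi(\fD)$. It gives $b$ with $y(b)=b(x)=1$ and $b\,(c-\Psi(d))=0$. Thus $y(c)=y(\Psi(d))=\Psi(d)(x)=c(x)$, and $y=\ev_x$.
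\end{proof}

\end{document}
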